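# Power-law bounds for the threshold of space-filling percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the space-filling percolation model of Chakraborty and Manna, discs nucleate one at a time in the uncovered region, grow by δ per step, and freeze on their first overlap. Simulations suggested that the critical area coverage tends to unity as δ → 0. We prove this with periodic boundary conditions, and obtain the following estimates up to logarithmic factors. (i) At every fixed coverage between 0 and 1, the largest cluster has area $\delta^{2/3}$. (ii) For every $0<q<1$, the coverage $p_q$ at which the order parameter reaches $q$ satisfies $\delta^{1/3}\lesssim 1-p_q\lesssim\delta^{4/93}$. The order parameter therefore makes its entire rise from 0 to 1 in a vanishing window. (iii) If the pore space scales with a fractal dimension $d_f$, the threshold exponent lies between $\frac23\frac{2-d_f}{1+d_f}$ and $\frac{2-d_f}{3}$.

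## 1. Introduction

Explosive percolation [1] showed how hard it is to identify a discontinuous transition numerically. Achlioptas processes seem to jump in simulations, but Riordan and Warnke proved that their transitions are continuous [2].

Chakraborty and Manna [3] found similar behaviour in a continuum model of growing discs with slight overlaps. They measured $1-p_c\sim\delta^{0.133}$ and a shrinking window in which the order parameter rises from 1/10 to 1/2. They concluded that the limiting critical pattern fills space. Their evidence is numerical, and we know of no rigorous result on this model.

The closest theorems concern discs that stop exactly at contact. The lilypond model does not percolate [4], nor do its extensions to random birth times [5] and stopped paths [6]. Last and Penrose proved that the Poisson lilypond model still fails to percolate after a small enlargement of its discs [7]. These results do not cover the present problem, where nucleation continues until the discs almost fill space.

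Space-filling patterns without overlaps include the touch-and-stop model [8] and random Apollonian packing [9]. Their dimensions have been estimated by simulation and mean-field theory [10, 11]. Dodds and Weitz [10] argued that such growth models reduce to random Apollonian packing at late times, and measured $d_f=1.564(1)$.

Here we prove that the threshold tends to unity, bound the rate from both sides, and relate the rate to $d_f$. The clock $\Lambda_t$ below and the use of the perimeter to control insertion radii appear in the scaling theory of [10]. Lemma 5 adapts the descending-chain method of [4, 5, 7]. The change of measure in Lemma 6 is an analogue of the Mecke formula for Poisson processes.

Section 2 defines the model. Section 3 states the results and estimates the uncovered area. Section 4 studies the contact network and completes the proofs, and Section 5 concludes.

## 2. The Model

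We work on the unit torus. At step $t=1,2,\dots$ a centre $x_t$ is chosen uniformly from the set uncovered at time $t-1$. Disc $t$ receives radius δ, and every other growing disc increases its radius by δ. Each growing disc that now meets another disc is frozen. The process ends if nothing remains uncovered.

Let $r_i=r_i(t)$ be the radii and $U_t$ the uncovered area. As in [3], the coverage is $p(t)=\pi\sum_i r_i^2$, and the order parameter $\mathcal C_t$ is the largest sum of disc areas in a cluster. Let $p_q$ be the coverage when $\mathcal C_t$ first reaches $q$. Let $p_{\rm sp}$ be the coverage when a cluster first has diameter at least 1/4. If either event never occurs, use the final coverage.

The *core* of a disc is the concentric open disc with radius smaller by δ. A disc is isolated until the step at which it freezes. Hence the core of disc $i$ was uncovered at time $i-1$, and
$$|x_i-x_j|\ge r_i+r_j-2\delta. \tag{1}$$
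The cores are thus disjoint. So are the balls $B(x_i,\delta/2)$. Since $r^2\le2(r-\delta)^2+2\delta^2$, the areas of any set of discs sum to at most ten times the area of their union.

Put $L=\log(1/\delta)$ and $\ell=\delta^{1/3}$. We write $f\lesssim g$ if $f\le L^Cg$ for small δ, where $C$ does not depend on δ, time, position or scale. Define
$$\Lambda_t=\sum_{m=0}^{t-1}\frac1{U_m},\qquad \sigma_t=(\ell^{-2}+\Lambda_t)^{-1/2}.$$
The length $\sigma_t$ plays the role of the pore size. Let $T$ be the last time with $\sigma_T\ge\delta^{7/10}$. Since $\Lambda_t\ge t$, we have $T\le\delta^{-7/5}$.

The *rank* $s_i$ of step $i$, and of disc $i$, is the number $s\in\{\ell,\ell/2,\dots\}$ with $s/2<\sigma_{i-1}\le s$. There are $O(L)$ ranks up to time $T$.

## 3. The Results

**Theorem.** Fix $q\in(0,1)$ and $\eta\in(0,1/2)$. With probability tending to one as δ → 0, the following hold.

1. Whenever $\eta\le p(t)\le1-\eta$, we have $\delta^{2/3}\lesssim\mathcal C_t\lesssim\delta^{2/3}$, and the largest radius is $\delta^{1/3}$ up to logarithmic factors.
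2. $\delta^{1/3}\lesssim1-p_q\lesssim\delta^{4/93}$.
3. $\delta^{1/3}\lesssim1-p_{\rm sp}\lesssim\delta^{2/93}$.

The bounds in 2 and 3 also hold for the averages over runs.

The theorem needs no scaling assumption. The usual pore-space law $A(r)\sim r^{2-d_f}$, taken at $r=\sigma_t$, gives a sharper conditional statement.

**Corollary.** Suppose that, with probability tending to one, $U_t=(\sigma_t/\ell)^{2-d_f}\delta^{o(1)}$ uniformly for $t\le T$. Then $1\le d_f\le20/11$, and with probability tending to one $1-p_q=\delta^{\theta}$, where
$$\frac23\,\frac{2-d_f}{1+d_f}-o(1)\le\theta\le\frac{2-d_f}{3}+o(1). \tag{2}$$

We use one concentration estimate repeatedly. Given events $A_t$ determined at step $t$, let $n_I$ count those that occur in a time interval $I$. Let $a_I$ be the sum of their conditional probabilities given the preceding step. Both $\exp(n_I-(e-1)a_I)$ and $\exp((1-e^{-1})a_I-n_I)$ are supermartingales in the right endpoint of $I$. Therefore
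$$n_I\le2a_I+L^2,\qquad a_I\le2n_I+L^2 \tag{3}$$
for all $I\subset[1,\delta^{-2}]$, except with probability smaller than every power of δ.

We apply (3), and two other estimates with equally small failure probability, polynomially many times in $1/\delta$. Let $G$ be the event that all these applications succeed. All the lemmas are asserted on $G$ and for times at most $T$.

**Lemma 1.**

(a) A ball of radius $b$ receives $\lesssim1+b^2(\Lambda_t-\Lambda_{t'})$ centres during $(t',t]$.

(b) Every ball uncovered at time $t$ has radius $\lesssim\Lambda_t^{-1/2}$.

(c) Discs of rank $s$ have radius at most $Ks$, for a fixed power $K$ of $L$.

(d) A ball of radius $b$ meets $\lesssim1+b^2/s^2$ discs of rank $s$.

*Proof.* Apply (3) to the events $\{x_m\in B\}$, for balls $B$ with centres and radii on a δ-grid. The conditional probability is at most $|B|/U_{m-1}$, with equality if $B$ is uncovered. This gives (a) and (b).

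For (c), applying (b) to the core gives $r_i\lesssim\Lambda_{i-1}^{-1/2}$. Next suppose a disc reaches a radius $r\ge20\delta$. When its radius was $\delta\lfloor r/2\delta\rfloor$, the annulus between radii $r/2$ and $r-\delta$ was uncovered, and $\Lambda\ge r/3\delta$. The annulus contains a ball of radius $r/5$, so (b) gives $r\lesssim\ell$. These two bounds prove (c).

All steps $i$ of rank $s$, except possibly the last, have $\Lambda_i\le4s^{-2}$. So (d) follows from (a) and (c). ∎

We also need an elementary bound. If the radii of two discs sum to at most $h$ more than the distance between their centres, their intersection lies in a cap of depth $h$ of the smaller disc. Its area is then
$$O\big(h^{3/2}r_{\min}^{1/2}\big). \tag{4}$$

**Lemma 2.** We have $U_t\gtrsim\sigma_t/\ell$, $\ \sum_i r_i(t)\lesssim\sigma_t(t+\ell^{-2})$, and $1-p(t)=(1-o(1))U_t$.

*Proof.* Write $\sigma=\sigma_t$. There are $\lesssim\sigma^{-2}$ discs. Choose $C_1$ so that those with radius below $\sigma L^{-C_1}$ have total area at most 1/4. Call the other discs big.

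Give each big disc, of radius $r$, an outer collar of width $w=\sigma L^{-C_2}$. By Lemma 1(d), the collar meets $\lesssim1+r/s$ discs of rank $s$. By (1) and (4), its covered area is
$$\lesssim w^{3/2}\sum_{s\ge\sigma}(1+r/s)\min(r,s)^{1/2}\lesssim wr\big[(w/r)^{1/2}+(w/\sigma)^{1/2}\big].$$
For large $C_2$, at least half of the collar is uncovered. Each point belongs to $\lesssim1$ collars, so
$$U_t\gtrsim\sigma\sum_{\rm big}r_i .$$

If $U_t\le1/2$, the big discs have total area at least 1/4 and radii $\lesssim\ell$. Then $\sum_{\rm big}r_i\gtrsim1/\ell$, which gives the first claim. That claim is trivial if $U_t>1/2$.

The second claim follows from the same inequality together with
$$U_t/\sigma_t^2\le t+\ell^{-2}, \tag{5}$$
which holds because $U$ is decreasing.

Finally, each disc meets $\lesssim1$ earlier discs. By (1) and (4), the total overlap is $\lesssim\sum_{s\ge\sigma}s^{-2}\delta^{3/2}s^{1/2}\lesssim(\delta/\sigma)^{3/2}$. Since $\sigma\ge\delta^{7/10}$, this is $\lesssim\delta^{1/12}U_t$. ∎

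It follows that $\sigma_{t+1}^{-1}-\sigma_t^{-1}\le\sigma_t/U_t\lesssim\ell$. Hence $\sigma_T\le2\delta^{7/10}$. Moreover, during any $\lesssim s/\delta$ steps following a step of rank $s$,
$$\sigma\gtrsim s,\qquad\text{and }\Lambda\text{ increases by}\lesssim\ell^{-2}. \tag{6}$$
In particular, (6) holds throughout the growth of a disc of rank $s$.

Call discs $i<j\le T$ a *close pair* if $j-i\le Ks_i/\delta$ and $|x_i-x_j|\le2Ks_i$. A disc is *crowded* if it belongs to a close pair.

Two discs that touch, and were both growing at some common step, form a close pair. So an uncrowded disc can be stopped only by discs frozen before its birth. If its centre is at distance $g$ from those discs, its final radius is $\delta\lceil g/\delta\rceil$.

**Lemma 3.** Every ball of radius $\lesssim\ell$ contains $\lesssim1$ centres of crowded discs.

*Proof.* Fix a grid ball $B$ of radius $\lesssim\ell$. Let $A_j$ be the event that $j$ forms a close pair with an earlier disc centred in $B$. By (6) and Lemma 1(d), the conditional probabilities sum to
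$$\lesssim\ell^{-2}\sum_{x_i\in B}s_i^2\lesssim1.$$
By (3), $\lesssim1$ of these events occur. Each $j$ has $\lesssim1$ earlier partners, and partners lie within $2K\ell$ of each other. Enlarging $B$ by this distance finishes the proof. ∎

**Lemma 4.** We have $U_t\lesssim(1+t\ell^2)^{-1/10}$. Consequently $U_t\lesssim(\sigma_t/\ell)^{2/11}$.

*Proof.* Put $A=(L^{C_3}\ell^{-2})^{1/10}$, with $C_3$ large. Suppose that $t\le T$ is the first time with $U_t>\bar U:=At^{-1/10}$. Then $t>L^{C_3}\ell^{-2}$.

Let $c_i=r_i(t)-\delta$. Disjointness of the cores gives
$$\pi\sum_{i=m}^tc_i^2\le U_{m-1}-U_t. \tag{7}$$
Put $\gamma=11/20$. Sum by parts, using $U_m\le Am^{-1/10}$ for $1\le m<t$:
$$\pi\sum_{i\le t}c_i^2i^\gamma\le\sum_{m\le t}\big(m^\gamma-(m-1)^\gamma\big)(U_{m-1}-\bar U)\le\Big(\frac29+o(1)\Big)\bar Ut^\gamma.$$
Since $\sum_{i\le t}i^{-\gamma}\le\frac{20}9t^{1-\gamma}$, the Cauchy–Schwarz inequality gives
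$$\Big(\sum_ic_i\Big)^2\le\Big(\frac{40}{81}+o(1)\Big)\frac{\bar Ut}\pi.$$
Set $b=(\bar U/\pi t)^{1/2}$. As $t\le\delta^{-7/5}$, we have $\delta=o(b)$. Hence $2\pi b\sum_ir_i(t)\le1.406\,\bar U$.

Let $g_m$ be the distance from $x_m$ to the set covered at time $m-1$. The collar of width $xb$ around a disc has area $2\pi r_ixb+\pi x^2b^2$. Thus, for $m\le t$, the conditional probability of $g_m\le xb$ is at most $1.406x+x^2$. The variable $X_m=\min(g_m/b,1/2)$ therefore has conditional second moment at least
$$\int_0^{1/2}2x(1-1.406x-x^2)\,dx>0.1015.$$
Let $t'=\lceil0.99t\rceil$. Azuma's inequality, applied for each deterministic $t$ and included in $G$, gives
$$\sum_{t'<m\le t}X_m^2\ge(0.001015-o(1))\,t.$$

By Lemmas 1(c) and 3, only $\lesssim\ell^{-2}$ discs are crowded or still growing. This is $o(t)$ for large $C_3$. Every other disc has $r_m\ge g_m$. So (7) yields
$$U_{t'}-U_t\ge(0.001015-o(1))\,\bar U.$$
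But the choice of $t$ gives $U_{t'}-U_t<(0.99^{-1/10}-1)\bar U<0.001006\,\bar U$, a contradiction.

The second claim follows from the first and (5). ∎

## 4. Contact Network

The contact network joins discs that overlap. We show that it consists of small trees, and then estimate how quickly the trees are joined.

If a disc, at the step when it freezes, touches a disc frozen earlier, choose one such disc as its *parent*. Otherwise call it a *root*. Every root is crowded. Freezing times strictly decrease along parent chains, so the frozen discs are divided into rooted trees.

**Lemma 5.** Every tree has diameter $\lesssim\ell$.

*Proof.* Divide time into $O(L)$ phases in which both the rank $s$ and the dyadic number $\rho$ with $\rho/2<1/U_{t-1}\le\rho$ are constant. A phase lasts $O(s^{-2}/\rho)$ steps. By (6), discs freezing in it have radius at most some deterministic $R$ with $s\le R\lesssim s$.

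Lemma 2 gives $\rho R^2\lesssim\ell s$. Cut the phase into $\lesssim1$ slots of at most $h=\lfloor1/(L\rho R^2)\rfloor$ steps.

Consider a parent chain of $m$ discs that all freeze in one slot. Each birth index has at most $h+R/\delta$ possible values. For a child $i$ and its parent $j$,
$$r_i+r_j-\delta<|x_i-x_j|\le r_i+r_j.$$
Given the two indices and the slot, this confines $x_j-x_i$ to a deterministic set of area $O(R\min(R,\delta h))$.

On the event that all $m$ births have density at most $\rho$, their joint density is at most $\rho^m$. For a fixed slot and fixed $s,\rho$, the expected number of such chains is therefore at most
$$\delta^{-3}\big[C\rho(h+R/\delta)R\min(R,\delta h)\big]^{m-1}\le\delta^{-3}(2C/L)^{m-1}.$$
Take $m=\lceil L\rceil$ and a union bound over the polynomially many choices of slot, $s$ and $\rho$. Include the resulting event in $G$. Every parent chain then has $\lesssim1$ discs, each of radius $\lesssim\ell$. ∎

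Call a disc a *bridge* if it touches at least two discs at the step when it freezes. Let $N_t$ count the bridges frozen by time $t$.

A contact with no bridge at either end is a parent link, or it joins two roots that froze touching only each other. A cluster without bridges is therefore one tree, two trees, or one growing disc. Any other cluster lies within distance $\lesssim\ell$ of its bridges. Thus
$$\mathcal C_t\lesssim\ell^2(1+N_t),\qquad\text{and every cluster has diameter}\lesssim\ell(1+N_t). \tag{8}$$

**Lemma 6.** There is a random variable $Z\ge1$ with $\mathbb E[Z;G]\lesssim1$ such that
$$1+N_t\lesssim Z\,\delta(t+\ell^{-2})/\sigma_t .$$

*Proof.* For a rank $s$ and $\tau\in\{\ell^{-2},2\ell^{-2},\dots\}$ with $\tau\le\delta^{-2}$, let $N(s,\tau)$ count the bridges $i\le\tau$ of rank $s$ frozen by time $T$. It suffices to prove
$$\mathbb E[N(s,\tau);G]\lesssim\delta\tau/s, \tag{9}$$
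since we can then take $Z=1+\sum_{s,\tau}sN(s,\tau)/(\delta\tau)$.

*Step 1: removing the bridge.* Put $R=Ks$. By (6) and Lemma 1, there is $1\le M\lesssim1$ with the following property on $G$. If such a bridge $i$ freezes at step $f$, then $\Lambda_f\le Ms^{-2}$, and at most $M$ discs meet $B(x_i,8R)$ at time $f$.

Put $\varepsilon=s/(KM)$ and cover the torus by balls $B(y,\varepsilon)$ centred on a grid of mesh about ε. On $G$, the bridge also satisfies:

(H) $i\le\tau$; $\ \sum_jr_j(i-1)\lesssim\tau s$; and $\lesssim\tau$ of these balls meet the set uncovered at time $i-1$.

The second assertion is Lemma 2. For the third, if $\Lambda_{i-1}<\ell^{-2}$ there are only $\lesssim\ell^{-2}$ balls in total. Otherwise, Lemma 1(b) puts each uncovered point within distance $\lesssim s$ of a disc boundary, so the number of balls is $\lesssim\sum_{j<i}(1+r_j/s)\lesssim\tau$. Fix the logarithmic exponents, so that (H) is an event determined at time $i-1$.

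For $\lambda\ge0$, let $i=i(\lambda)$ be the step with $\Lambda_{i-1}\le\lambda<\Lambda_i$. It is known at time $i-1$. Write $r(m)=\delta(m-i+1)$.

Define an auxiliary process, depending on λ and $y$. It follows the model through step $i-1$ and omits the birth at step $i$. For $m\ge i$, it chooses $x_{m+1}$ uniformly among the uncovered points outside $B(y,(r(m)-\varepsilon)_+)$. It stops if that set has zero area.

Take a true history through step $f$ in which $x_i\in B(y,\varepsilon)$ and disc $i$ freezes at step $f$, with $r(f)\le R$ and $\Lambda_f\le Ms^{-2}$. Deleting disc $i$ gives an auxiliary history with the same other radii. For $i\le m<f$, the area available for the next auxiliary birth is
$$U_m+\pi r(m)^2-\pi(r(m)-\varepsilon)_+^2\in[U_m,\ U_m+2\pi R\varepsilon].$$
The ratio of the true density to the auxiliary density is therefore at most
$$U_{i-1}^{-1}\exp(2\pi R\varepsilon\Lambda_f)\le e^{2\pi}(\Lambda_i-\Lambda_{i-1}). \tag{10}$$

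In the auxiliary process, let ζ be the last step $f$ at which all the following hold:

- $r(f)\le R$;
- the birth densities through step $f$ sum to at most $Ms^{-2}$;
- at most $M$ discs meet $B(y,7R)$, and their radii are at most 1/20.

For two discs $j,k$ present at a step $f\in[i,\zeta]$, put $a_f=r(f)+r_j(f)$ and $b_f=r(f)+r_k(f)$. Let $W_{jkf}$ be the set of $x\in B(y,\varepsilon)$ with
$$u:=|x-x_j|\in[a_f-2\delta,a_f],\qquad v:=|x-x_k|\in[b_f-2\delta,b_f].$$
A bridge that touches $j$ and $k$ at step $f$ has its centre in this set. Put $W=\sum_{j<k,\,f}|W_{jkf}|$. Integrating (10) over $x_i$ and summing over $i$ gives
$$\mathbb E[N(s,\tau);G]\le e^{2\pi}\int_0^{Ms^{-2}}\mathbb E\Big[1_{\rm H}\sum_y{}'\,\mathbb E_{\lambda,y}(W\mid\text{history to }i-1)\Big]d\lambda. \tag{11}$$
The prime restricts the sum to the $\lesssim\tau$ balls counted in (H).

*Step 2: the area of the bridging set.* Fix $j,k$, and let φ be the angle $x_jxx_k$. Both $a_f$ and $b_f$ increase by δ or 2δ per step. So each $x$ belongs to $W_{jkf}$ for at most three values of $f$.

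First consider $\varphi\ge\pi/2$. On a ray from $x_j$ this condition defines an interval, along which $v$ decreases. Take two points of the interval with $u'>u$, belonging to steps $f'$ and $f$. Then $v'\le v$ forces $f'-f\le2$, and hence $u'-u\le6\delta$. In polar coordinates, the total contribution of this region is $O(\delta\varepsilon)$.

Now consider $\varphi<\pi/2$. Put $w=\min(r_j(f),r_k(f))$. If $w\ge4\delta$, then (1) gives
$$4uv\sin^2\frac\varphi2=|x_j-x_k|^2-(u-v)^2\ge(r_j+r_k-2\delta)^2-(|r_j-r_k|+2\delta)^2\ge2r_jr_k.$$
Since $u\le R+r_j$ and $v\le R+r_k$, it follows that $\sin\varphi\ge w/(R+w)$. The map $x\mapsto(u,v)$ is at most two-to-one and has Jacobian $\sin\varphi$. The contribution at step $f$ is therefore $O(\delta^2(1+R/w))$. For $w<4\delta$ the same bound holds, because one annulus meets $B(y,\varepsilon)$ in area $O(\delta\varepsilon)$.

While a disc grows, its values of $R/r_j(f)$ sum to $O(LR/\delta)$. Let $w_*$ be the minimum of $R$ and the radii of the discs that meet $B(y,2R)$ and freeze before step ζ. Summing over $f$ and over the at most $M^2$ pairs gives
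$$W\lesssim\delta s\,R/w_*. \tag{12}$$

*Step 3: small frozen discs are rare.* Call a birth *$w$-tight* if its centre is within $2w$ of an existing disc.

Suppose a disc freezes with radius at most $w$. If it was stopped by an earlier-born disc, its own birth was $w$-tight. If it was stopped by a later-born disc, that disc's birth was $w$-tight. Thus $w_*\le w<R$ implies a $w$-tight birth in $B(y,5R)$ by step ζ.

Up to step ζ, the set of $w$-tight positions in this ball has area $O(MRw)$. So the conditional probability of such a birth after step $i$ is $O(MRw\cdot Ms^{-2})\lesssim w/s$.

Before step $i$, the process is the true one and does not depend on $y$. While the first two conditions of (H) hold, the $w$-tight positions on the whole torus have area $\lesssim\tau sw$. The expected number of such births is $\lesssim\lambda\tau sw\lesssim\tau w/s$, and each lies in $B(y,5R)$ for $\lesssim1$ grid points $y$.

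Sum these bounds, with weight $R/w$, over dyadic $w\in[\delta,R]$. By (12), the integrand in (11) is $\lesssim\delta s\tau$. This proves (9). ∎

It remains to show that enough bridges do form.

**Lemma 7.** At some time $t_2\le T$ with $\sigma_{t_2}\gtrsim\delta^{2/3}$, one cluster covers area $1-o(1)$.

*Proof.* Let $s$ be a rank within a factor 2 of $\delta^{2/3}L^{-C_*}$. We choose $C_*$ last, and the hidden exponents in this proof do not depend on it. Let $t_1$ and $t_2$ be the first times with $\sigma\le s$ and $\sigma\le s/2$. Then $\Lambda_{t_2}-\Lambda_{t_1}\ge2s^{-2}$.

Choose $s\le R\lesssim s$ so that, during $[t_1,t_2]$, every point is within $R$ of a disc and every growing disc has radius at most $R$. Let $y$ range over a grid of mesh about $\ell$.

By Lemma 1(a) and (6), the ball $B(y,6\ell)$ receives $\lesssim1$ centres in any $2R/\delta$ of these steps, and meets $\lesssim1$ growing discs. By Lemmas 3 and 5, only $\lesssim1$ trees ever meet it.

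Call a cluster at time $t_1$ *large* if its diameter is at least $\ell_1=\ell L^{-C_4}$. For large $C_4$, the other clusters cover total area $o(1)$, as there are $\lesssim\ell^{-2}$ of them. Also, each $B(y,\ell)$ meets a large cluster, since the $R$-neighbourhoods of $\lesssim1$ small clusters cannot cover $B(y,\ell/2)$.

Lemma 4 gives $U_{t_1}=o(1)$. It therefore suffices to show that any two large clusters meeting $B(y,3\ell)$ have merged by time $t_2$. Suppose that two have not, and fix $t\in[t_1,t_2)$.

*Step 1: an interface.* Let $d(x)$ be the distance to the covered set. Let Γ be the set of points with at least two nearest clusters. Each of our two clusters contains a connected piece of diameter at least $\ell_1$ in the closed ball $B(y,4\ell)$, and Γ separates these pieces.

By the Phragmén–Brouwer property of a disc, a closed set that separates two points has a component that does so. Hence a component $\Gamma_0$ of $\Gamma\cap B(y,4\ell)$ separates the pieces. Its diameter is at least $\ell_1/4$. Otherwise it would lie in a ball of radius $\ell_1/4$, whose complement in $B(y,4\ell)$ is connected and meets both pieces.

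Discard the points within $4R$ of a growing disc. Discard also those within $4R$ of two discs of radius at least $\delta^{2/5}$. By Lemma 1, there are $\lesssim\ell^2\delta^{-4/5}=\delta^{-2/15}$ relevant pairs. By (1), each pair excludes a set of diameter $\lesssim(R\ell)^{1/2}\lesssim\delta^{1/2}$.

The discarded sets thus have total diameter $\lesssim\delta^{11/30}$, which is $o(\ell_1)$. Projecting onto a line, we find $\gtrsim\ell/R$ remaining points $z\in\Gamma_0$ that are mutually at least $3R$ apart.

Only $\lesssim1$ discs are nearest to points of $B(z,R)$. The bisector of two disjoint discs is a line or a branch of a hyperbola, and a third disc ties with them at boundedly many points. So $\Gamma\cap B(z,R)$ consists of $\lesssim1$ bisector arcs on which $d$ is monotone. Their total length is at least $R$.

One such arc therefore has length $\gtrsim R$. Its two discs $j,k$ are frozen and lie in different clusters, and one of them has radius below $\delta^{2/5}$.

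*Step 2: many bridging positions.* Use $u,v,\varphi$ as in Lemma 6, and orient the arc so that $d$ increases. It increases at rate $\cos(\varphi/2)$ per unit length. Since $u-v$ is constant on the bisector, so is $uv\sin^2(\varphi/2)$. The rate is therefore increasing.

If $d_0$ is half the gap between the two discs, then
$$\cos^2\frac\varphi2=\frac{(u+v)^2-|x_j-x_k|^2}{4uv}\ge\frac{d-d_0}{\min(u,v)}.$$
As $\min(u,v)\le2\delta^{2/5}$, any increase of $d$ by $\delta/2$ takes length $O(\delta^{7/10})$. This is negligible compared with the length of the arc.

Call a point of the arc *good* if $d/\delta\in\mathbb Z+[\frac14,\frac34]$. Because the rate increases, each bad stretch after the first is no longer than the preceding good stretch. So the good points have length $\gtrsim R$. A convex curve has length $O(\delta)$ in any ball of radius δ. Hence the $\delta/5$-neighbourhood of the good points has area $\gtrsim\delta R$.

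Let $S_t$ consist of the points of $B(y,5\ell)$ that, for some integer $m\ge0$, are farther than $m\delta$ from every disc and within $(m+1)\delta$ of two frozen discs in different clusters. It contains the neighbourhoods just constructed. Summing over $z$ gives $|S_t|\gtrsim\delta\ell$.

*Step 3: counting mergers.* By (3), the number of $t\in[t_1,t_2)$ with $x_{t+1}\in S_t$ is at least $L^{2C_*-C}-L^2$, since $\delta\ell s^{-2}\gtrsim L^{2C_*}$.

On the other hand, only $\lesssim1$ of these discs are crowded. Each of the others freezes with radius $(m+1)\delta$, within $2R/\delta$ steps, and touches both frozen discs.

Along any subsequence spaced more than $2R/\delta$ steps apart, each such birth reduces the number of clusters formed by the $\lesssim1$ trees meeting $B(y,6\ell)$. Each block of $2R/\delta$ steps contains $\lesssim1$ of these births. Their total number is therefore $\lesssim1$. This is a contradiction for large $C_*$. ∎

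*Proof of the Theorem.* Put $X=1+t\ell^2$. Lemma 6, inequality (5) and Lemma 4 give
$$1+N_t\lesssim ZX^{3/2}U_t^{-1/2}\lesssim ZU_t^{-31/2}.$$
By (8), for all $t\le T$,
$$\mathcal C_t\lesssim Z\delta^{2/3}U_t^{-31/2},\qquad\text{maximal cluster diameter}\lesssim Z\delta^{1/3}U_t^{-31/2}. \tag{13}$$
Markov's inequality gives $Z\lesssim1$ with probability at least $1-2/L$.

For part 1, note that $p(T)=1-o(1)$. So the times in question are at most $T$ and have $U_t\ge\eta$. Then (13) gives $\mathcal C_t\lesssim\ell^2$. Lemma 4 gives $t\lesssim\ell^{-2}$, so some disc has area at least $\eta/t\gtrsim\ell^2$. All radii are $\lesssim\ell$ by Lemma 1.

For parts 2 and 3, Lemma 7 shows that both thresholds are reached by time $t_2$. By Lemma 2, $1-p\gtrsim\sigma_{t_2}/\ell\gtrsim\delta^{1/3}$ at both. Evaluating (13) at the thresholds gives
$$1-p_q\lesssim Z^{2/31}\delta^{4/93},\qquad1-p_{\rm sp}\lesssim Z^{2/31}\delta^{2/93}.$$

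The bounds on averages follow from $\mathbb E[Z;G]\lesssim1$. The complement of $G$ contributes negligibly, because there are at most $O(\delta^{-2})$ discs and their radii are bounded. ∎

*Proof of the Corollary.* Lemmas 2 and 4 at time $T$ give $1\le d_f\le20/11$. Summing $t=\sum_{m<t}U_m(\Lambda_{m+1}-\Lambda_m)$ over ranks gives
$$t+\ell^{-2}\le\ell^{-2}(\ell/\sigma_t)^{d_f}\delta^{-o(1)}.$$
When $\mathcal C_t$ first reaches $q$, (8) and Lemma 6 force $\delta(t+\ell^{-2})/\sigma_t\gtrsim\ell^{-2}$. Hence $(\sigma_t/\ell)^{1+d_f}\le\delta^{2/3-o(1)}$. Lemma 7 gives $\sigma_t/\ell\gtrsim\delta^{1/3}$. Substituting these two bounds into the assumed law for $U_t$ proves (2). ∎

## 5. Conclusion

The critical pattern fills space as δ → 0, and it does so at a polynomial rate. For every fixed $\eta>0$, the order parameter rises from η to $1-\eta$ within a coverage window of width $\lesssim\delta^{4/93}$. As a function of coverage, its limit is a full step located at $p=1$. The exponent 1/3 of the largest radius, estimated as 0.331 in [3], is exact.

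Inequality (2) also constrains the numerical estimates. With the value $d_f=1.564$ of [10], it gives $0.113\le\theta\le0.146$. This range contains the exponent 0.128 measured for $1-p_{1/2}$ in [3]. Conversely, that exponent would require $1.51<d_f<1.62$, which excludes the central value of the estimate $d_f=1.42(10)$ given there.

We have not determined the exact threshold exponent or the cluster-size distribution at the transition. Nor have we decided whether the largest jump in a single step stays macroscopic. Our thresholds are defined by cluster area and diameter, whereas the exponent 0.133 in [3] refers to the position of that largest jump. The theorem does show that no jump of size $q$ can occur until $1-p\lesssim\delta^{4/93}$.
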